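\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Tr}{\operatorname{Tr}}

\newenvironment{proof}{\par\noindent{\bf Proof.}}{\hfill$\square$\par\bigskip}

\begin{document}

\title{Minimal simple left braces and a two-generator criterion for solvability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A finite non-trivial simple left brace is minimal simple if all its proper subbraces are solvable. Bachiller, Ced\'o, Jespers and Okni\'nski proposed to classify these braces, as Thompson classified the minimal simple groups. We prove that every minimal simple left brace is generated by two elements and that its multiplicative group has Fitting length at most three. The latter bound is attained. The same results hold for all minimal non-solvable left braces, and they give the analogue of Thompson's solvability criterion: a finite left brace is solvable if and only if all its two-generator subbraces are solvable. On the other hand, we show that every finite left brace with nilpotent multiplicative group embeds in a minimal simple left brace.
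\end{abstract}

\section{Introduction}

Left braces originate in the work of Rump \cite{Rump} on the Yang-Baxter equation. A left brace is an abelian group $(B,+)$ with a second group operation such that
$$a(b+c)+a=ab+ac$$
for all $a,b,c\in B$. The permutation group of a non-degenerate involutive set-theoretic solution of the equation carries such a structure, and the solutions belonging to a given left brace can all be written down \cite{BCJ}. By \cite{ESS}, the multiplicative group of a finite left brace is solvable.

The group $(B,\cdot)$ acts on $(B,+)$ by $\lambda_a(b)=ab-a$. The invariant additive subgroups are the left ideals, and those that are normal in $(B,\cdot)$ are the ideals. A left brace is trivial if its two operations agree, and simple if it has exactly two ideals. Bachiller \cite{B} discovered that non-trivial finite simple left braces exist. Many families were then obtained from matched and asymmetric products \cite{BCJO,BCJO2,CJO}. Their multiplicative groups can have arbitrarily large derived length \cite{BCJO2}, and their additive groups can contain any finite abelian group \cite{CJO2}. For recent constructions and partial classifications among skew braces, see \cite{Byott,Dam1,Dam2}.

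In view of this variety, Bachiller, Ced\'o, Jespers and Okni\'nski \cite{BCJO2} suggested following the example of group theory. Put $a*b=\lambda_a(b)-b$, and let $B^2$ be the additive span of all $a*b$, which is an ideal. Let $d_0(B)=B$ and $d_{k+1}(B)=d_k(B)^2$. They call $B$ solvable if $d_k(B)=0$ for some $k$, and perfect if $B^2=B$. We keep this terminology. (In \cite{BEJP} the first property is called weak solubility, and a stronger one is studied.) A non-trivial finite simple left brace is \emph{minimal simple} if its proper subbraces are solvable, and the classification of these braces is the problem raised in \cite{BCJO2}. The model is Thompson's list of minimal simple groups \cite{Thompson}. The best known consequence of that list is that a finite group is solvable whenever its two-generator subgroups are; Flavell \cite{Flavell} later found a direct proof.

We show that this consequence holds for left braces, although the minimal simple objects are far more varied than in group theory. The main results are as follows.
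\begin{enumerate}[(A)]
\item {\it A finite left brace is solvable if and only if every subbrace generated by two elements is solvable. In particular, every minimal simple left brace is generated by two elements} (Theorem~\ref{two} and Corollary~\ref{criterion}).
\item {\it The multiplicative group of a minimal simple left brace has Fitting length at most $3$, and this is sharp} (Theorem~\ref{fitting}).
\item {\it Every finite left brace with nilpotent multiplicative group is a subbrace of a minimal simple left brace} (Theorem~\ref{embed}).
\end{enumerate}
Thompson's theorem gives no information towards (A), since both groups of a finite left brace are solvable. By (C), any list of the minimal simple left braces would have to contain every left brace of prime power order among its subbraces. Moreover, the unbounded derived length found in \cite{BCJO2} and the arbitrary additive subgroups found in \cite{CJO2} already occur among minimal simple left braces. By (B), unbounded Fitting length does not.

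In Section~\ref{prelim} we collect some facts on subbraces and coprime action. In Section~\ref{pairings} we show that every non-zero finite perfect left brace contains invariant bilinear pairings. They take the place of the bilinear forms from which the examples of \cite{BCJO2} are built. We use them to prove (B) in Section~\ref{length}, and then (A) in Section~\ref{generation}. Section~\ref{new} contains the construction that gives (C).

\section{Subbraces and coprime action}\label{prelim}

In this section we fix the notation and prove the elementary lemmas used later. All left braces are finite. We use Hall's theorems, Clifford's theorem and coprime action without comment; see \cite{Huppert}.

Let $B$ be a left brace and let $G=(B,\cdot)$. We regard $(B,+)$ as a $G$-module via $\lambda$, so that its submodules are the left ideals. For a prime $p$ we have left ideals $B_p$ and $B_{p'}$ with $B=B_p\oplus B_{p'}$. They are a Sylow $p$-subgroup and a Hall $p'$-subgroup of $G$. The component of $b\in B$ in $B_p$ is written $b_p$. As usual, $O^p(G)$ is the subgroup generated by the $p'$-elements of $G$, and we put
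$$S_p=B_p\cap O^p(G).$$

If a group $X$ acts on a module $M$, then $C_M(X)$ is the group of fixed points, $C_X(M)$ is the kernel of the action, and $[M,X]=\sum_{x\in X}(x-1)M$. In this sum it is enough to let $x$ run through generators of $X$. For $M\subseteq B$ and $X\leq G$ these symbols refer to $\lambda$. If $|X|$ and $|M|$ are coprime, the averaging operator $e_X$ projects $M=C_M(X)\oplus[M,X]$ onto the first summand.

We shall often use the identities
\begin{equation}\label{basic}
a+b=a\lambda_a^{-1}(b),\qquad a^{-1}b=\lambda_a^{-1}(b-a).
\end{equation}
By the first one, a subgroup $U$ of $G$ that contains a $\lambda$-invariant set also contains its additive span. So there is a largest left ideal $L(U)$ inside $U$, and it contains every $\lambda$-invariant subset of $U$. For every left ideal $L$ we have $aL=a+L$.

We call $B$ \emph{minimal non-solvable} if it is not solvable but its proper subbraces are. Such a left brace is perfect. If $B$ is perfect, then
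\begin{equation}\label{perfect}
B_p=[B_p,O^p(G)],
\end{equation}
because $G$ acts on $B_p/[B_p,O^p(G)]$ as a $p$-group.

The subgroups in the next lemma are those from which Hall \cite{Hall} forms relative system normalizers. System normalizers were applied to left braces in \cite{CJO}.

\begin{lemma}\label{normalizer}
Let $N$ be a normal subgroup of $G$ and let $X=N\cap B_{p'}$. Then
$$R_p(N):=C_{B_p}(X)+B_{p'}$$
equals $N_G(X)$. Thus it is a subbrace, $G=O^p(N)R_p(N)$, and $R_p(N)=B$ if and only if $N$ is $p$-nilpotent. In particular, normal $p'$-subgroups of $G$ act trivially on $B_p$.
\end{lemma}

\begin{proof}
For $x\in X$ and $g\in G$ we have $xg=x+\lambda_x(g)$. So $xgB_{p'}=gB_{p'}$ if and only if $\lambda_x(g_p)=g_p$. Hence $g\in R_p(N)$ if and only if $g^{-1}Xg\leq N\cap B_{p'}=X$. As $X$ is a Hall $p'$-subgroup of $O^p(N)$, the Frattini argument gives the factorization.
\end{proof}

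\begin{lemma}\label{fixed}
Let $Q=B_{p'}$.
\begin{enumerate}[(a)]
\item If $L'\subset L\subseteq B_p$ are left ideals and $L/L'$ is a non-trivial simple $G$-module, then $L=(L\cap S_p)L'$.
\item For all $g,y\in B_p$ there exists $d\in C_{B_p}(Q)$ such that $g+d\in yS_p$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The permutation module $\F_p[G/Q]$ restricts to the regular module of the $p$-group $B_p$. So its only simple quotient is trivial. Hence $Q$ has no non-zero fixed point on $L/L'$, and $C_L(Q)\subseteq L'$. Apply Lemma~\ref{normalizer} to the left brace $H=L+Q$, with $N=H$. It gives $H=O^p(H)C_L(Q)$, and therefore $L=(L\cap S_p)C_L(Q)$.

(b) Let $D=C_{B_p}(Q)$ and let $B_p=L_0\supset L_1\supset\dots\supset L_n=0$ be a composition series of $G$-modules. We show by induction on $j$ that some $v\in yS_p$ is congruent to $g$ modulo $D+L_j$. This is clear for $j=0$. Suppose that $t=g+d-v\in L_j$, with $d\in D$. If $L_j/L_{j+1}$ is a trivial module, then $L_j\subseteq D+L_{j+1}$ and we keep $v$. Otherwise, by (a), there is $z\in L_j\cap S_p$ with $z\equiv\lambda_v^{-1}(t)$ modulo $L_{j+1}$. Then $vz=v+\lambda_v(z)\equiv g+d$ modulo $L_{j+1}$.
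\end{proof}

\begin{lemma}\label{derived}
Let $H$ be a left brace and let $x\in d_k(H)$. If the order of $\lambda_x$ on $H_p$ is prime to $p$, then $[H_p,x]\subseteq d_{k+1}(H)$.
\end{lemma}

\begin{proof}
The map $\lambda_x-\id$ is bijective on $[H_p,x]$, and it sends $d_j(H)$ into $d_{j+1}(H)$ for all $j\leq k$.
\end{proof}

\begin{lemma}\label{auto}
Let $P$ be a left brace of $p$-power order, let $U\leq(P,\cdot)$, and let $X$ be a $p'$-group acting on $P$ by brace automorphisms. If $[P,X]\subseteq U$, then $[P,X]$ lies in the largest left ideal of $P$ contained in $U$.
\end{lemma}

\begin{proof}
If $c\in C_P(X)$, then $\lambda_c$ commutes with $X$ and so preserves $[P,X]$. By (\ref{basic}), every $g\in P$ can therefore be written as $g=cu$ with $c\in C_P(X)$ and $u\in[P,X]$. For $v\in[P,X]$ we get
$$\lambda_g^{-1}(v)=u^{-1}\bigl(u+\lambda_c^{-1}(v)\bigr)\in U.$$
Thus $[P,X]$ lies in a $\lambda$-invariant subset of $U$.
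\end{proof}

\section{Pairings in perfect left braces}\label{pairings}

In this section $B$ is perfect, $p$ is a prime and $E=O^p(G)$.

Let $L\subseteq B_p$ be a left ideal. Suppose that $J\subset W$ are $G$-submodules of $B_p/L$ such that $W/J$ is simple, and that $E$ acts trivially on $J$ and non-trivially on $W/J$. Put $C=C_E(W/J)$. Then
$$\beta\colon C\longrightarrow\Hom(W/J,J),\qquad \beta(c)(w+J)=\lambda_c(w)-w,$$
is a $G$-equivariant group homomorphism, where $G$ acts on $C$ by conjugation. The $E$-modules $W/J$ and $\Hom(W/J,J)$ are semisimple.

\begin{definition}
A \emph{$p$-pairing} consists of $L,J,W$ as above, simple $E$-submodules $V\subseteq W/J$ and $A\subseteq\beta(C)$, and an element $y\in B_p\setminus L$ such that $a(v)=y+L$ for some $a\in A$ and $v\in V$.
\end{definition}

\begin{proposition}\label{exist}
Let $U$ be a proper subgroup of $(B_p,\cdot)$ containing $S_p$. Then there exists a $p$-pairing with $L\subseteq U$ and $y\notin U$.
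\end{proposition}

\begin{proof}
Let $L=L(U)$ and $J=C_{B_p/L}(E)$. By (\ref{perfect}), $J\neq B_p/L$. Choose a minimal $G$-submodule $W/J$ of $(B_p/L)/J$. If $E$ acted trivially on $W/J$, it would act on $W$ as a $p$-group, hence trivially. So $E$ acts non-trivially on $W/J$.

Suppose that $\beta=0$. Then $G/C$ acts on $W$. Let $Z$ be a minimal normal subgroup of $G/C$ inside $E/C$. It acts faithfully on the simple $G$-module $W/J$, so it is a $p'$-group without non-zero fixed points there. Hence $W=J\oplus[W,Z]$, and $[W,Z]=L_1/L$ is a non-trivial simple $G$-module. By Lemma~\ref{fixed}(a), $L_1\subseteq S_pL\subseteq U$. This contradicts the maximality of $L$.

Thus $\beta\neq0$. Consider all values $a(v)$, where $a$ lies in a simple $E$-submodule of $\beta(C)$ and $v$ lies in a simple $E$-submodule of $W/J$. They form a $G$-invariant set, and by semisimplicity they are not all zero. The preimage of this set in $B_p$ is $\lambda$-invariant and is not contained in $L(U)$. So it has an element $y\notin U$.
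\end{proof}

In the next two lemmas we fix a $p$-pairing.

\begin{lemma}\label{value}
The $E$-module $A$ is dual to $V$. Let $X'\leq X$ be $p'$-subgroups of $E$, and let $a\in A$ be fixed by $X'$ but not by $X$. Then $a(v)=y+L$ for some $v\in C_V(X')\cap[V,X]$.
\end{lemma}

\begin{proof}
Let $F$ be the finite field $\End_E(V)$. The evaluation map $A\times V\to J$ is non-zero, bi-additive and $E$-invariant, and its values are annihilated by $p$. So we may identify $A$ with the dual module $V^*=\Hom_F(V,F)$. Write $\langle a,v\rangle\in F$ for the natural pairing. The $E$-invariant $\F_p$-bilinear forms on $V^*\times V$ correspond to the elements of $\End_E(V)$, so they are the forms $\Tr_{F/\F_p}(c\langle a,v\rangle)$ with $c\in F$. Hence $a(v)=\theta(\langle a,v\rangle)$ for an additive map $\theta\colon F\to J$, and $y+L\in\theta(F)$.

The given functional $a$ vanishes on $[V,X']$ but not on
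$$[V,X]=[V,X']\oplus\bigl(C_V(X')\cap[V,X]\bigr).$$
The second summand is an $F$-subspace, so $\langle a,\cdot\rangle$ maps it onto $F$.
\end{proof}

We say that a subbrace $H$ \emph{covers} the pairing if $\beta(H\cap C)=\beta(C)$ and every element of $W/J$ has a representative in $H_p$.

\begin{lemma}\label{activate}
Suppose that $H$ covers the pairing. If a $p'$-element $x\in d_k(H)$ acts non-trivially on $V$, then $d_{k+1}(H)$ meets $y+L$.
\end{lemma}

\begin{proof}
Choose $0\neq a\in[A,x]$. By Lemma~\ref{value}, $a(v)=y+L$ for some $v\in[V,x]$. This $v$ has a representative $w\in[H_p,x]$, and $w\in d_k(H)$ by Lemma~\ref{derived}. The $k$th iterate of the map $c\mapsto xcx^{-1}c^{-1}$ sends $H\cap C$ into $d_k(H)\cap C$. On $\beta(C)$ it induces $(x-1)^k$, which is bijective on $[A,x]$. So $a=\beta(c)$ for some $c\in d_k(H)$. Then $c*w$ lies in $d_{k+1}(H)$ and in $y+L$.
\end{proof}

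\section{The Fitting length}\label{length}

In this section we prove (B). We need the following results of Wielandt \cite{W1,W2}. If $S$ and $T$ are subnormal subgroups of a finite group, then $\langle S,T\rangle$ is subnormal, and for every prime $\ell$,
\begin{equation}\label{wielandt}
O^\ell(\langle S,T\rangle)=\langle O^\ell(S),O^\ell(T)\rangle.
\end{equation}

\begin{lemma}\label{clifford}
Let $M$ be a finite $G$-module with a unique maximal submodule, and let $T$ be its simple quotient. If $S$ is subnormal in $G$ and $[M,S]\neq M$, then $C_T(S)\neq0$.
\end{lemma}

\begin{proof}
Let $S_1\trianglelefteq S_2\leq G$ and let $M/M_1$ be a simple $S_1$-module. The $S_1$-constituents of $M/\bigcap_{g\in S_2}gM_1$ are $S_2$-conjugates of $M/M_1$. Therefore every simple $S_2$-quotient of this module has $M/M_1$ as a constituent. Going up a subnormal chain from $S$ to $G$, we find a trivial $S$-constituent in $T$. Finally, $T$ is semisimple as an $S$-module.
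\end{proof}

\begin{theorem}\label{fitting}
The multiplicative group of a minimal non-solvable left brace has Fitting length at most $3$.
\end{theorem}

\begin{proof}
Let $B$ be a counterexample and let $G_1$ be the nilpotent residual of $G$. Then $G_1$ is not metanilpotent. For each chief factor of $G$ of the form $G_1/K$, choose a normal subgroup $N$ of $G$ minimal subject to $N\leq G_1$ and $N\not\leq K$. These subgroups generate $G_1$. A product of normal metanilpotent subgroups is metanilpotent, so one of them, which we now call $N$, is not metanilpotent.

By minimality, $N\cap K$ is the unique maximal $G$-invariant proper subgroup of $N$. The $G$-module $T=N/(N\cap K)\cong G_1/K$ is centralized by $G_1$ but not by $G$. Let $r$ be its characteristic. Then $N/N'$ is an $r$-group, and $\overline G=G/C_G(T)$ is a non-trivial nilpotent $r'$-group.

A group that is $\ell$-nilpotent for all but at most one prime $\ell$ is metanilpotent. So there are primes $p\neq q$ such that $N$ is neither $p$-nilpotent nor $q$-nilpotent. By Lemma~\ref{normalizer}, the subbraces $R_p(N)$ and $R_q(N)$ are proper, hence solvable. Since $O^p(N)\leq N'(N\cap B_{p'})$, we have $G=N'R_p(N)$, and likewise for $q$.

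We define a directed graph whose vertices are the maximal normal subgroups of $G$. Let $M$ be one, of prime index $\ell$. By Proposition~\ref{exist} we may fix an $\ell$-pairing whose coset $y+L$ is disjoint from $M$. Let $V_M$ be its module $V$, and put
$$K_M=C_{O^\ell(G)}(V_M)\,N'.$$
This is a proper normal subgroup of $O^\ell(G)$, because $N\leq O^\ell(G)$ and $O^\ell(G)$ induces a non-trivial solvable group on $V_M$. By (\ref{wielandt}) there is a largest subnormal subgroup $U_M$ of $G$ with $O^\ell(U_M)\leq K_M$. It is proper, contains $K_M$, and is normalized by $O^\ell(G)$. Draw an arrow $M'\to M$ whenever $U_M\leq M'$. Every vertex then has a predecessor.

Call $M$ a \emph{$p$-vertex} if $\ell=p$ and $O^p(N)$ acts non-trivially on the module $W/J$ of its pairing. Define $q$-vertices similarly.

\medskip
{\em Step 1. Every directed cycle contains a $p$-vertex and a $q$-vertex.}

Suppose that a cycle has no $p$-vertex, and let $H=R_p(N)$. We claim that $H$ covers the pairing of each vertex $M$ of the cycle. If $\ell\neq p$, this holds because $H\supseteq B_\ell$. If $\ell=p$, then $N\cap B_{p'}$ acts trivially on $W/J$ and on $J$, hence on $W$. So $H_p$ contains representatives of $W/J$, and $O^p(N)\leq\ker\beta$. Since $G=O^p(N)H$, we also have $\beta(H\cap C)=\beta(C)$.

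The groups $I_k=d_k(H)N'$ are subnormal in $G$. We show by induction that $I_k\not\leq M$ for all $M$ on the cycle. This is clear for $I_0=G$. Let $M'\to M$ be an arrow of the cycle and suppose that $I_k\not\leq M'$. Then $O^\ell(I_k)\not\leq K_M$, so some $\ell'$-element of $d_k(H)$ acts non-trivially on $V_M$. By Lemma~\ref{activate}, $I_{k+1}\not\leq M$. As $N'\leq M$, it follows that $d_k(H)\neq0$ for all $k$, a contradiction. The same argument applies to $q$.

\medskip
{\em Step 2. A $p$-vertex and a $q$-vertex always have a common predecessor.}

Let $M$ be a $p$-vertex. Then $N$ acts non-trivially on $V_M$, so $N\cap K_M=C_N(V_M)N'\neq N$. We claim that
$$[N/N',u]\leq(N\cap K_M)/N'$$
for every $r'$-element $u\in U_M$. If $r=p$, then $u\in K_M$, and the claim holds because $N$ normalizes $K_M$. Let $r\neq p$. By coprime action and subnormality,
$$[N/N',u]=[N/N',u,\dots,u]\leq(N\cap U_M)/N'.$$
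This is an $r$-group, and the $r$-elements of $U_M$ lie in $O^p(U_M)\leq K_M$. The claim follows.

By Lemma~\ref{clifford}, $O^r(U_M)$ has a non-zero fixed point on $T$. Since $\overline G$ is an $r'$-group, $C_T(U_M)\neq0$. This subspace is invariant under $O^p(G)$, so its translates under the Sylow $p$-subgroup of $\overline G$ span $T$. That Sylow subgroup commutes with the $p'$-elements of $\overline G$. Hence the $p'$-elements of $U_M$ act trivially on $T$, and the image of $U_M$ in $\overline G$ is a $p$-group.

If $M^*$ is a $q$-vertex, then likewise the image of $U_{M^*}$ is a $q$-group with non-zero fixed points on $T$. If the two images generated $\overline G$, they would be normal in it, hence both trivial. So $\langle U_M,U_{M^*}\rangle$ is a proper subnormal subgroup of $G$. Any maximal normal subgroup containing it is a common predecessor.

\medskip
{\em Step 3. The contradiction.}

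Call the $p$-vertices and the $q$-vertices marked. Say that a marked vertex \emph{feeds} a vertex $M$ if it is joined to $M$ by a directed path of positive length with no marked interior vertex. Some $p$-vertex $M$ is fed by no $p$-vertex, since otherwise there would be a cycle without $q$-vertices. Likewise, some $q$-vertex $M^*$ is fed by no $q$-vertex. Start at a common predecessor of $M$ and $M^*$, and walk backwards as long as the current vertex is unmarked. By Step 1 the walk stops. It stops at a marked vertex that feeds both $M$ and $M^*$, which is impossible.
\end{proof}

\begin{remark}{\rm
The simple left brace of order $24$ in \cite{B} has the symmetric group of degree $4$ as multiplicative group. Every non-trivial proper subgroup of this group is $p$-nilpotent for some prime $p$ dividing its order. By (\ref{perfect}) and Lemma~\ref{normalizer}, such a subgroup cannot be the multiplicative group of a perfect left brace. So this left brace is minimal simple, and the bound $3$ is attained.}
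\end{remark}

\section{Generation by two elements}\label{generation}

In this section we prove (A). We shall arrange pairings in a cycle, so that the value of each one acts non-trivially on the next. One generator will supply the elements $a$ for these pairings. The other will be a sum of vectors that can be recovered from it one at a time.

\subsection{Left braces of Fitting length at most three}

Let $B\neq0$ be perfect, and assume that $G$ has Fitting length at most $3$. Let $G_1$ be the nilpotent residual of $G$, and let $G_2$ be that of $G_1$. Then $G_2$ is nilpotent, and $S_r=B_r\cap G_1$ for every prime $r$. Put
$$Z_r=B_r\cap G_2,\qquad B_r^0=C_{B_r}(B_{r'}\cap G_1).$$
The group $Z_r$ is normal in $G$, so it acts trivially on $B_{r'}$. For $z\in S_r$ and $x\in B_{r'}$ write
\begin{equation}\label{comm}
c(z,x)=z^{-1}\lambda_x^{-1}(z)=\lambda_z^{-1}\bigl(\lambda_x^{-1}(z)-z\bigr).
\end{equation}

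\begin{lemma}\label{three}
Let $Q=B_{r'}$.
\begin{enumerate}[(a)]
\item $S_r$ acts trivially on every composition factor of the $G$-module $B_r$.
\item $Q$ acts via $\lambda$ on $(S_r,\cdot)$ by group automorphisms. The elements $c(z,x)$ generate $S_r$, and $Q\cap G_1$ acts trivially on $S_r/Z_r$.
\item $B_r^0$ is a subbrace on which $Q$ acts by brace automorphisms.
\item If $H$ is a subbrace, $x\in d_k(H)\cap Q$ and $z\in H\cap S_r$, then $\lambda_z([H_r,x])\subseteq d_{k+1}(H)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Y$ be the Hall $r'$-subgroup of $G_2$. It is normal in $G$ and acts trivially on $B_r$. The group $S_rY=S_rG_2$ is normal in $G$ and acts on $B_r$ as an $r$-group. This gives (a).

For $x\in Q$ and $z\in S_r$, the additive $r$-component of $xzx^{-1}$ is $\lambda_x(z)$. Hence $\lambda_x(z)\in S_r$ and $xzx^{-1}\in\lambda_x(z)Y$. So the action of $Q$ on $S_r$ is its conjugation action on $S_rY/Y$. Now (b) follows, because $O^r(G)=S_rQ$ has no non-trivial quotient of $r$-power order and $G_1/G_2$ is nilpotent.

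Let $X=Q\cap G_1$. The group $R_r(G_1)/X$ is an extension of an $r$-group by a nilpotent group, so its Sylow subgroup $B_r^0X/X$ is normal. The same comparison of $r$-components proves (c).

For (d), let $I$ and $O$ be the images of $d_k(H)$ and $H\cap S_rY$ in $\Aut(H_r,+)$. Then $I$ is subnormal of $r$-power index in $IO$, so it contains all $r'$-elements of $IO$. Thus $\lambda_z\lambda_x\lambda_z^{-1}$ agrees on $H_r$ with $\lambda_{x'}$ for some $x'\in d_k(H)$. Hence $\lambda_z([H_r,x])=[H_r,x']$, and Lemma~\ref{derived} applies.
\end{proof}

By a \emph{type} of characteristic $r$ we mean an isomorphism class of non-trivial composition factors of the $B_{r'}$-module $B_r$. A type $V$ is \emph{shallow} if $B_{r'}\cap G_1$ acts trivially on it, and \emph{deep} otherwise. Put
$$M_V=C_{B_r}\bigl(C_{B_{r'}}(V)\bigr).$$
This is a $B_{r'}$-module, and elements that act alike on $V$ act alike on $M_V$. If $V$ is shallow, then $M_V$ is a subbrace of $B_r^0$.

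By Lemma~\ref{three} and its proof, the module $V$ of an $r$-pairing is a type, $S_r$ is a Sylow $r$-subgroup of $C$, and $\beta\colon S_r\to\beta(C)$ is surjective and $B_{r'}$-equivariant.

\begin{lemma}\label{lift}
Consider an $r$-pairing and subgroups $X'\leq X\leq B_{r'}$. Let $a\in A$ be fixed by $X'$ but not by $X$, and let $z\in S_r$ be such that $\beta(z)$ agrees with $a$ on $V$. Then $z*u\in y+L$ for some $u\in C_{M_V}(X')\cap[M_V,X]$.
\end{lemma}

\begin{proof}
Take $v$ as in Lemma~\ref{value} and choose a representative in $B_r$. Apply to it the commuting idempotents $e_{C_{B_{r'}}(V)}$, $e_{X'}$ and $1-e_X$. The result $u$ still represents $v$.
\end{proof}

For a type $V$ of characteristic $r$ and a prime $p$, define $U_p(V)\subseteq B_p$ as follows.
\begin{itemize}
\item If $V$ is shallow, then $U_p(V)=C_{B_p}(V)$ for $p\neq r$, and $U_r(V)=B_r$.
\item If $V$ is deep, then $U_p(V)$ consists of the $x\in B_p$ such that $\lambda_x^{-1}(z)$ and $z$ act alike on $V$, for all $z\in S_\rho$ and all primes $\rho\notin\{p,r\}$.
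\end{itemize}
This is a subgroup of $(B_p,\cdot)$, and it contains $S_p$ by Lemma~\ref{three}(b). In the deep case, for $z$ as above and $x\in B_p$, the equality $\lambda_{xu}^{-1}=\lambda_u^{-1}\lambda_x^{-1}$ shows that
\begin{equation}\label{alike}
c(z,xu)\text{ and }c(z,x)\text{ act alike on }V,\text{ for all }u\in U_p(V).
\end{equation}

For each $V$, some $U_p(V)$ is proper in $B_p$. This is clear if $V$ is shallow. If $V$ is deep, then some $S_\rho$ with $\rho\neq r$ acts non-trivially on $V$. Were $U_p(V)=B_p$ for all $p\neq\rho$, all the generators $c(z,x)$ of $S_\rho$ would act trivially.

\subsection{The two generators}

\begin{theorem}\label{two}
Every minimal non-solvable left brace is generated by two elements.
\end{theorem}

\begin{proof}
Let $B$ be minimal non-solvable. By Theorem~\ref{fitting}, the previous subsection applies. It suffices to find $s,g\in B$ that generate a non-solvable subbrace.

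\medskip
{\em Step 1. A cycle of types.}

Let $V'$ be a type of characteristic $p$. Write $V'\to V$ if there is a $p$-pairing with module $V'$ such that $L\subseteq U_p(V)$ and $y\notin U_p(V)$. By Proposition~\ref{exist}, every type has a predecessor. Let $\mathcal V$ be a minimal non-empty set of types closed under taking predecessors. Any member of $\mathcal V$ can be reached from any other by a directed path in $\mathcal V$.

Let $\mathcal V_0$ be the set of deep types in $\mathcal V$ if there are any, and let $\mathcal V_0=\mathcal V$ otherwise. Choose a prime $p$ such that
$$U=\bigcap_{V\in\mathcal V_0}U_p(V)\neq B_p,$$
and choose a $p$-pairing with $L\subseteq U$ and $y\notin U$. Then $y\notin U_p(V_1)$ for some $V_1\in\mathcal V_0$. The module of this pairing is a predecessor of $V_1$, so it lies in $\mathcal V$. Hence there is a path of distinct types
$$V_1\to V_2\to\dots\to V_n\qquad(n\geq1)$$
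in $\mathcal V$ that ends at this module. For $i<n$ fix a pairing giving the arrow $V_i\to V_{i+1}$, and for $i=n$ take the pairing just chosen. Denote their primes and other data by $r_i,L_i,y_i,A_i,\beta_i$. Put $r_0=r_n=p$ and $y_0=y_n=y$.

For each $i$ we choose $t_i\in B_{r_i'}$ acting non-trivially on $V_i$. If $V_i$ is shallow, then $r_{i-1}\neq r_i$ and we take $t_i=y_{i-1}$. If $V_i$ is deep, we can take
$$t_i=c(z_i,y_{i-1}),\qquad\text{where } z_i\in S_{\rho_i}\text{ and }\rho_i\notin\{r_{i-1},r_i\}.$$
The action of $t_i$ on $V_i$ depends only on the coset $z_iZ_{\rho_i}$. By Lemma~\ref{three}(b) and coprime action, we may therefore assume that $z_i\in B_{\rho_i}^0$. In both cases choose $a_i\in A_i$ not fixed by $t_i$.

\medskip
{\em Step 2. The element $s$.}

Call $i$ \emph{special} if $V_i$ is deep or $i=n$. Fix a prime $r$, and consider the special $i$ with $r_i=r$. The map $z\mapsto\beta_i(z)|_{V_i}$ sends $S_r$ onto a direct sum of copies of $V_i^*$. Since the $V_i$ are distinct types, $S_r$ maps onto the direct product of these images. So there is $s_r\in S_r$ such that
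$$\beta_i(s_r)|_{V_i}=a_i|_{V_i}\qquad\text{for all special $i$ with }r_i=r.$$

Suppose that $V_1$ is deep, and write $\rho=\rho_1$. As $\rho\neq r_n$, the types involved for $r=\rho$ are all deep. Thus $B_{\rho'}\cap G_1$ has no non-zero fixed point on the direct product above. By Lemma~\ref{three}(b), $Z_\rho$ already maps onto that product. We may therefore require that $s_\rho\in z_1Z_\rho$.

Put $s=\sum_rs_r$. For $y'\in yU$ define
$$t(y')=\begin{cases}y'\in B_p&\text{if $V_1$ is shallow},\\ c(s_\rho,y')\in B_\rho&\text{if $V_1$ is deep}.\end{cases}$$
By (\ref{alike}) and the definition of $U$, the element $t(y')$ acts on $V_1$ as $t_1$ does.

\medskip
{\em Step 3. Gates.}

A \emph{gate} is a triple $(r,M,K)$, where $r$ is a prime, $M$ is a $B_{r'}$-submodule of $B_r$, and $K\leq B_{r'}$. The elements of $B_{r'}\setminus K$ are said to \emph{open} it.

We form a sequence of gates. It has one gate for each $V_i$, in order, with module $M_{V_i}$. Immediately before the gate of each deep $V_i$ with $i\geq2$, we insert an auxiliary gate with module $B_{\rho_i}^0$. If $i$ is special, the group $K$ of the gate of $V_i$ is the stabilizer of $a_i$. All other gates are called \emph{plain}, and their groups are defined starting from the end. A plain gate $(r,M,K)$ is followed by a gate $(r^+,M^+,K^+)$ with $r^+\neq r$, and we put
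$$K=\{x\in B_{r'}\mid[M,x]\subseteq K^+\}.$$
Here $M$ is a subbrace on which $B_{r'}$ acts by automorphisms. Let $L_M$ be the largest left ideal of $M$ inside $K^+$. By Lemma~\ref{auto}, $K=\{x\mid[M,x]\subseteq L_M\}$, so $K$ is a subgroup.

The gates have the following properties.
\begin{enumerate}[(i)]
\item Every $x\in B_{r_i'}$ that acts on $V_i$ as $t_i$ does opens the gate of $V_i$.
\item For $i\geq2$, every $x\in y_{i-1}+L_{i-1}$ opens the gate following that of $V_{i-1}$.
\item Let $(r,M,K)$ be a gate, and let $X'\leq X\leq B_{r'}$ with $X'\leq K$ and $X\not\leq K$. Then there are $u\in C_M(X')\cap[M,X]$ and $x\in\{u,s_r*u\}$ such that $x$ opens the next gate or, in the case of the last gate, $x\in y+L$.
\item If $(r,M,K)$ is a gate and $t(y)\notin B_r$, then the action of $t(y')$ on $M$ does not depend on $y'\in yU$.
\end{enumerate}

We prove (i) and (ii) together by downward induction on $i$. Statement (i) is clear for special $i$. Suppose that $i$ is not special, and let $M=M_{V_i}$. By coprime action there is $z\in S_{r_i}\cap M$ with $\beta_i(z)=a_i$. Lemma~\ref{lift} gives $u\in[M,x]$ with $z*u\in y_i+L_i$. By (ii) for $i+1$, we have $z*u\notin L_M$. So $u\notin L_M$, and (i) holds.

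Now let $x\in y_{i-1}+L_{i-1}=y_{i-1}L_{i-1}$. If $V_i$ is shallow, then $x$ acts on it as $t_i$ does, and (ii) follows from (i). If $V_i$ is deep, then $c(z_i,x)$ opens the gate of $V_i$, by (\ref{alike}) and (i). By (\ref{comm}), this element lies in the left ideal of $B_{\rho_i}^0$ generated by $[B_{\rho_i}^0,x]$. So $x$ opens the auxiliary gate, and (ii) holds.

For the gate of a special index, (iii) follows from Lemma~\ref{lift} and (ii), with $x=s_r*u$. For a plain gate, choose $v\in[M,X]\setminus K^+$ and put $x=u=e_{X'}v$. Since $v-u\in[M,X']\subseteq L_M$, we have $u\notin K^+$, as required.

If $V_1$ is shallow, then all $V_i$ lie in $\mathcal V_0$, there are no auxiliary gates, and (iv) follows from the definition of $U$. Let $V_1$ be deep, so that $r\neq\rho$. Then $t(y')\in B_\rho\cap G_1$ acts trivially on $B_r^0$. This deals with the auxiliary gates and the shallow types. For the deep types, (iv) follows from (\ref{alike}).

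\medskip
{\em Step 4. The element $g$.}

Put $x_0=t(y)$, which opens the first gate. We define $u_k$ and $x_k$ recursively, each $x_k$ being a non-zero element of some $B_r$. Given $x_0,\dots,x_{k-1}$, let $(r,M,K)$ be the latest gate opened by at least one of them. Let $X_k$ be generated by those of $x_0,\dots,x_{k-1}$ that lie in $B_{r'}$. Let $X_k'$ be generated by those of $x_0,\dots,x_{k-2}$ that lie in $B_{r'}$.

If $k\geq2$, this gate comes after the one used at stage $k-1$, because $x_{k-1}$ opens the successor of that gate. So none of $x_0,\dots,x_{k-2}$ opens it. Hence $X_k'\leq K$ for every $k\geq1$, and (iii) provides
$$u_k\in C_M(X_k')\cap[M,X_k],\qquad x_k\in\{u_k,s_r*u_k\}.$$
The process ends at the last gate, with some $x_m\in y+L\subseteq yU$. Note that
\begin{equation}\label{separate}
e_{X_k}u_k=0,\quad\text{and $X_k$ fixes every $u_j\in B_r$ with $j>k$}.
\end{equation}
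By (iv), this remains true if $x_0$ is replaced by any $t(y')$ in the definition of $X_k$.

By Lemma~\ref{fixed}(b) there is $d\in C_{B_p}(B_{p'})$ such that
$$g=d+u_1+\dots+u_m\qquad\text{satisfies}\qquad g_p\in yU.$$

\medskip
{\em Step 5. The subbrace $H$ generated by $s$ and $g$ is not solvable.}

The subbrace $H$ contains all $s_r$ and all $g_r$, and hence $t(g_p)$. Suppose that it contains $u_j$ and $x_j$ for $1\leq j<k$, and let $u_k\in B_r$. Form $X_k$ with $t(g_p)$ in place of $x_0$. Then $X_k\subseteq H$, and by (\ref{separate}),
$$u_k=(1-e_{X_k})\Bigl(g_r-\sum_{j<k,\ u_j\in B_r}u_j\Bigr)\in H.$$
Thus $u_k,x_k\in H$ for $1\leq k\leq m$.

Finally, suppose that $x_m\in d_l(H)$. Then $t(x_m)\in d_l(H)$; in the deep case this follows from (\ref{comm}) and Lemma~\ref{three}(d). We show by induction on $k\geq1$ that $x_k\in d_{l+1}(H)$. This time form $X_k$ with $t(x_m)$ in place of $x_0$. Its generators lie in $d_l(H)$, and $u_k\in[H_r,X_k]$ by (\ref{separate}). By Lemma~\ref{three}(d), both $u_k$ and $\lambda_{s_r}(u_k)$ lie in $d_{l+1}(H)$, and hence so does $x_k$.

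In particular $x_m\in d_{l+1}(H)$. So the non-zero element $x_m$ lies in every $d_l(H)$. Therefore $H$ is not solvable, and $H=B$.
\end{proof}

Subbraces of solvable left braces are solvable, and every non-solvable left brace contains a minimal non-solvable one. This gives the criterion.

\begin{corollary}\label{criterion}
For a finite left brace $B$ the following are equivalent.
\begin{enumerate}[(a)]
\item $B$ is solvable.
\item Every two-generator subbrace of $B$ is solvable.
\item Every two-generator subbrace of $B$ whose multiplicative group has Fitting length at most $3$ is solvable.
\end{enumerate}
\end{corollary}

We do not know whether two generators can be replaced by one.

\section{New minimal simple left braces}\label{new}

In this section we prove (C). As in the iterated matched products of \cite{BCJO}, we let left braces of coprime orders act on one another cyclically. The main task is to choose these factors so that they contain a prescribed left brace and yet satisfy the following minimality condition.

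\begin{definition}
Let $p\neq q$ be primes. A \emph{$(p,q)$-block} consists of a left brace $P$ of $p$-power order, a brace automorphism $\sigma$ with $\sigma^q=\id$, and a $\sigma$-invariant homomorphism $\chi\colon(P,\cdot)\to\Z/(p)$. We require that $\chi$ does not vanish on $[P,\sigma]$, but vanishes on $[H,\sigma]$ for every proper $\sigma$-invariant subbrace $H$.
\end{definition}

In a block, $[P,\sigma]$ generates $P$ as a left brace.

\subsection{Construction of blocks}

For a finite $\F_p$-space $V$, let $D(V)$ be the left brace on $V\oplus V^*\oplus\F_p$ with
$$\lambda_{(v,f,\mu)}(v',f',\mu')=(v',f',\mu'+f(v')+f'(v)).$$
It is one of the left braces attached to quadratic forms in \cite{BCJO}, which go back to Heged\H{u}s \cite{Heg}. The map $\chi(v,f,\mu)=\mu-f(v)$ is a homomorphism on its multiplicative group, and $GL(V)$ acts on $D(V)$ by brace automorphisms preserving $\chi$.

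\begin{lemma}\label{small}
There exists a $(p,q)$-block for all primes $p\neq q$.
\end{lemma}

\begin{proof}
Let $V$ be the regular module of a group $\langle\sigma\rangle$ of order $q$. Then $\chi$ does not vanish on $[D(V),\sigma]=[V,\sigma]\oplus[V^*,\sigma]$. Take a minimal $\sigma$-invariant subbrace with this property.
\end{proof}

\begin{lemma}\label{faithful}
Every left brace $C$ of $p$-power order lies in a left brace $K$ of $p$-power order with a non-zero homomorphism $\chi\colon(K,\cdot)\to\Z/(p)$ such that $\chi(pK)=0$, and $I\cap C=0$ for every ideal $I$ of $K$ with $\chi(I)=0$.
\end{lemma}

\begin{proof}
Let $V$ be the regular $\F_p$-module of $(C,\cdot)$, and let $K=D(V)\rtimes C$ be the semidirect product of left braces. Extend $\chi$ to $K$ by $\chi(C)=0$. Since $pK\subseteq C$, we have $\chi(pK)=0$. An ideal containing $0\neq c\in C$ contains $c*V$, hence a non-zero $v\in V$. It then contains $V^*\!*v=\F_p$, on which $\chi$ does not vanish.
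\end{proof}

\begin{proposition}\label{big}
Let $K$ be a left brace of order $p^d$, and let $\chi\colon(K,\cdot)\to\Z/(p)$ be a non-zero homomorphism with $\chi(pK)=0$. Let $q$ be a prime modulo which $p$ has order at least $2d+2$. Then there is a $(p,q)$-block that contains $K$ as a subbrace fixed pointwise by $\sigma$, and whose homomorphism extends $\chi$.
\end{proposition}

\begin{proof}
Let $\zeta$ be a primitive $q$th root of unity and let $\mathcal O=\Z_p[\zeta]$, an unramified extension of the $p$-adic integers. The trace $\mathcal O\to\Z_p$ is surjective, and differences of distinct powers of $\zeta$ are units. Put $T=\mathcal O/p^d\mathcal O$ and $M=(K,+)\otimes_{\Z_p}\mathcal O$. The maps $\lambda_\kappa$, for $\kappa\in K$, act $\mathcal O$-linearly on $M$ and commute with the induced trace $\Tr\colon M\to K$.

Let $Y$ be the group of polynomials over $M$ of degree less than $q$ in a variable $X$, modulo the constants of trace zero. We identify the constants in $Y$ with $K$ via $\Tr$.

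\medskip
{\em Step 1. A left brace on $T\oplus Y$.}

For $u\in T$, $\kappa\in K$ and $w\in M[X]$ of degree less than $q-1$, consider the affine maps
\begin{align*}
\nu_w(t,y)&=(t,\;y+(X-t)w),\\
\tau_u(t,y)&=(t+u,\;y(X-u)),\\
\gamma_\kappa(t,y)&=(t,\;\lambda_\kappa(y)+\kappa).
\end{align*}
The $\tau_u$ commute with the $\gamma_\kappa$, and
$$\tau_u\nu_w\tau_u^{-1}=\nu_{w(X-u)},\qquad \gamma_\kappa\nu_w\gamma_\kappa^{-1}=\nu_{\lambda_\kappa(w)}.$$
So the products $\nu_w\tau_u\gamma_\kappa$ form a group. Such a product sends $0$ to $(u,\kappa+(X-u)w)$, and division by $X-u$ shows that the group acts regularly. Thus $T\oplus Y$ becomes a left brace, in which
\begin{equation}\label{lambda}
\lambda_{(u,\,\kappa+(X-u)w)}(t,y)=\bigl(t,\;\lambda_\kappa(y(X-u))-tw\bigr).
\end{equation}
It contains $K$ as a subbrace.

The map $F(t,y)=\Tr(y(t))$ is invariant under all $\nu_w$ and $\tau_u$, and $F(\gamma_\kappa(t,y))=\kappa\cdot F(t,y)$. So $F$ is a multiplicative homomorphism onto $K$ that restricts to the identity on $K$. The additive map
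$$\sigma(t,y)=(\zeta t,\;y(\zeta^{-1}X))$$
normalizes the regular group, so it is a brace automorphism. It fixes $K$ pointwise, and $F\sigma=F$.

\medskip
{\em Step 2. A subbrace.}

Choose left ideals $0=K_0\subset K_1\subset\dots\subset K_d=K$ with factors of order $p$, and elements $m_j\in K_j\setminus K_{j-1}$. Put $M_j=K_j\otimes\mathcal O$. The group $(K,\cdot)$ acts trivially on $M_j/M_{j-1}$. By the hypothesis on $q$, we can choose integers
$$q-2\geq n_1>n_2>\dots>n_d\geq2,\qquad n_j-n_{j+1}\geq2,$$
such that each $-n_j$ is a power of $p$ modulo $q$. Let $\varphi_j$ be the automorphism of $\mathcal O$ with $\varphi_j(\zeta)=\zeta^{-n_j}$.

Let $P_1$ be the set of all $(t,y)$ such that, for every $j$,
$$y\equiv(m_j\otimes\varphi_j(t))X^{n_j}+\text{terms of lower degree}\pmod{M_{j-1}[X]}.$$
This is a $\sigma$-invariant additive subgroup containing $K$, and by (\ref{lambda}) it is a subbrace. It projects onto $T$, since we may take $y=\sum_j(m_j\otimes\varphi_j(t))X^{n_j}$. For $(t,y)\in P_1$, the coefficient of $X^{n_j-1}$ in $y$ lies in $M_j$. For $j<d$ this follows from the condition for $j+1$.

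\medskip
{\em Step 3. Every $\sigma$-invariant subbrace $H\subseteq P_1$ that projects onto $T$ contains $K$.}

Let $H_0=\{y\mid(0,y)\in H\}$. Let $Z$ be the set of $w\in M[X]$ of degree less than $q$ such that the class of $tw$ lies in $H_0$ for all $t\in T$. Then $Z$ is an $\mathcal O$-module invariant under $X\mapsto\zeta^{-1}X$. So it contains all monomial terms of its elements.

Suppose that $\kappa+Xw\in H_0$. Averaging over $\langle\sigma\rangle$ gives $\kappa\in H_0$, and hence $Xw\in H_0$. By (\ref{lambda}), $(0,Xw)*(t,y)=(0,-tw)$, so $w\in Z$. In particular, $cX^n\in Z$ with $n\geq1$ implies $cX^{n-1}\in Z$. Consequently, if $c$ is a coefficient of positive degree of an element of $H_0$, then $c\in Z$. This means that
\begin{equation}\label{trace}
\Tr(\mathcal Oc)\subseteq H\cap K.
\end{equation}

Now take $(1,y),(t,y')\in H$, and write $(1,y)*(t,y')=(0,y'')$. By (\ref{lambda}), the coefficient of $X^{n_j-1}$ in $y''$ is congruent to
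$$-m_j\otimes\bigl(n_j\varphi_j(t)+t\bigr)\pmod{M_{j-1}}.$$
The second factor is a unit for $t=1$ or for $t=\zeta$, since $\zeta^{-n_j}\not\equiv\zeta$ modulo $p$. By (\ref{trace}), $H$ contains an element of $K_j\setminus K_{j-1}$. This holds for all $j$, so $K\subseteq H$.

\medskip
{\em Step 4. The block.}

Let $P$ be minimal among the $\sigma$-invariant subbraces of $P_1$ that project onto $T$. Then $K\subseteq P$, so $\chi F$ is non-zero on $P$. Since $[P,\sigma]$ projects onto $T$, it generates $P$. By Lemma~\ref{auto}, $\chi F$ does not vanish on $[P,\sigma]$.

Let $H$ be a proper $\sigma$-invariant subbrace of $P$. Its projection is a proper ideal of the local ring $T$, so it lies in $pT$. If $(t,y)\in[H,\sigma]$, then $y$ has constant term zero, and so $F(t,y)\in pK$. Hence $\chi F$ vanishes on $[H,\sigma]$. Thus $(P,\sigma,\chi F)$ is a block.
\end{proof}

\subsection{The embedding theorem}

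\begin{theorem}\label{embed}
Every finite left brace with nilpotent multiplicative group is a subbrace of a minimal simple left brace with metanilpotent multiplicative group.
\end{theorem}

\begin{proof}
We may assume that the given left brace $C$ is non-zero. Its Sylow subgroups are ideals, so $C=C_{p_1}\times\dots\times C_{p_m}$. Embed each $C_{p_j}$ in a left brace $K^{(j)}$ as in Lemma~\ref{faithful}. For a given $K^{(j)}$, all but finitely many primes $q$ satisfy the hypothesis of Proposition~\ref{big}. Choose such a prime $q_j$ for each $j$, so that the primes
$$(\ell_1,\dots,\ell_{2m})=(q_1,p_1,\dots,q_m,p_m)$$
are distinct. With indices read modulo $2m$, choose $(\ell_i,\ell_{i-1})$-blocks $(P_i,\sigma_i,\chi_i)$. For $i=2j$ take the block containing $K^{(j)}$ given by Proposition~\ref{big}, and for odd $i$ use Lemma~\ref{small}.

On the additive group $B=\bigoplus_iP_i$ define a multiplication by
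$$(ab)_i=a_i\cdot\sigma_i^{\chi_{i-1}(a_{i-1})}(b_i).$$
Since $\chi_i$ is $\sigma_i$-invariant, $\chi_i((ab)_i)=\chi_i(a_i)+\chi_i(b_i)$. It follows that the multiplication is associative and that $B$ is a left brace. The common kernel of the $\chi_i$ is nilpotent, so $(B,\cdot)$ is metanilpotent. Moreover, $B$ contains $C$ as a subbrace. The ideal $B^2$ contains every $[P_i,\sigma_i]$, hence every $P_i$. So $B$ is perfect.

Let $H=\bigoplus_iH_i$ be a perfect subbrace. If $\chi_{i-1}(H_{i-1})=0$, then $H$ acts on $H_i$ as an $\ell_i$-group, and therefore $H_i=0$.

Suppose instead that $\chi_{i-1}(H_{i-1})\neq0$ and $H_i\neq P_i$. Then $H_i$ is $\sigma_i$-invariant, and $\chi_i$ vanishes on $[H_i,\sigma_i]$. By Lemma~\ref{auto}, $[H_i,\sigma_i]$ lies in a left ideal $L$ of $H_i$ with $\chi_i(L)=0$. As $H$ acts on $H_i/L$ as an $\ell_i$-group, $L=H_i$.

In both cases, $H_i\neq P_i$ implies $\chi_i(H_i)=0$, and hence $H_{i+1}=0$. Going round the cycle, we find that $H=B$ or $H=0$. The series $d_k$ of any subbrace ends in a perfect subbrace, so $B$ is minimal non-solvable.

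Let $I$ be a maximal ideal of $B$. Then $B/I$ is simple and perfect, and its proper subbraces are images of proper subbraces of $B$. So $B/I$ is minimal simple. If $\chi_i(I\cap P_i)\neq0$ for some $i$, then $I\supseteq[P_{i+1},\sigma_{i+1}]$, so $I\supseteq P_{i+1}$. Repeating this gives $I=B$, a contradiction. Thus $\chi_{2j}$ vanishes on the ideal $I\cap K^{(j)}$ of $K^{(j)}$. By Lemma~\ref{faithful}, $I\cap C_{p_j}=0$ for all $j$. Hence $C$ embeds in $B/I$.
\end{proof}

\begin{corollary}
The multiplicative groups of minimal simple left braces have unbounded derived length. Every finite abelian group is a subgroup of the additive group of a minimal simple left brace.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{embed} to the radical rings of strictly upper triangular matrices over $\F_p$, and to trivial braces.
\end{proof}

\begin{remark}{\rm
Theorem~\ref{embed} does not extend to all solvable left braces. Iterated wreath products of trivial braces of distinct prime orders are solvable, and their multiplicative groups have unbounded Fitting length. By Theorem~\ref{fitting}, those of Fitting length at least $4$ lie in no minimal simple left brace.}
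\end{remark}

\begin{thebibliography}{99}
\itemsep=-2pt
\bibitem{B} D. Bachiller, Extensions, matched products, and simple braces, J. Pure Appl. Algebra 222 (2018), 1670--1691.
\bibitem{BCJ} D. Bachiller, F. Ced\'o and E. Jespers, Solutions of the Yang-Baxter equation associated with a left brace, J. Algebra 463 (2016), 80--102.
\bibitem{BCJO} D. Bachiller, F. Ced\'o, E. Jespers and J. Okni\'nski, Iterated matched products of finite braces and simplicity; new solutions of the Yang-Baxter equation, Trans. Amer. Math. Soc. 370 (2018), 4881--4907.
\bibitem{BCJO2} D. Bachiller, F. Ced\'o, E. Jespers and J. Okni\'nski, Asymmetric product of left braces and simplicity; new solutions of the Yang-Baxter equation, Commun. Contemp. Math. 21 (2019), 1850042.
\bibitem{BEJP} A. Ballester-Bolinches, R. Esteban-Romero, P. Jim\'enez-Seral and V. P\'erez-Calabuig, Soluble skew left braces and soluble solutions of the Yang-Baxter equation, arXiv:2304.13475.
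\bibitem{Byott} N. P. Byott, On a family of simple skew braces, J. Algebra Appl. 25 (2026), 2650230.
\bibitem{CJO} F. Ced\'o, E. Jespers and J. Okni\'nski, An abundance of simple left braces with abelian multiplicative Sylow subgroups, arXiv:1807.06408.
\bibitem{CJO2} F. Ced\'o, E. Jespers and J. Okni\'nski, Every finite abelian group is a subgroup of the additive group of a finite simple left brace, J. Pure Appl. Algebra 225 (2021), 106476.
\bibitem{Dam1} M. Damele, Simple skew braces with cyclic Sylow subgroups, arXiv:2607.17125.
\bibitem{Dam2} M. Damele, Kernel--wreath constructions and infinite families of finite simple skew braces, arXiv:2609.20401.
\bibitem{ESS} P. Etingof, T. Schedler and A. Soloviev, Set-theoretical solutions to the quantum Yang-Baxter equation, Duke Math. J. 100 (1999), 169--209.
\bibitem{Flavell} P. Flavell, Finite groups in which every two elements generate a soluble subgroup, Invent. Math. 121 (1995), 279--285.
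\bibitem{Hall} P. Hall, On the system normalizers of a soluble group, Proc. London Math. Soc. 43 (1937), 507--528.
\bibitem{Heg} P. Heged\H{u}s, Regular subgroups of the affine group, J. Algebra 225 (2000), 740--742.
\bibitem{Huppert} B. Huppert, Endliche Gruppen I, Springer-Verlag, Berlin, 1967.
\bibitem{Rump} W. Rump, Braces, radical rings, and the quantum Yang-Baxter equation, J. Algebra 307 (2007), 153--170.
\bibitem{Thompson} J. G. Thompson, Nonsolvable finite groups all of whose local subgroups are solvable, Bull. Amer. Math. Soc. 74 (1968), 383--437.
\bibitem{W1} H. Wielandt, Eine Verallgemeinerung der invarianten Untergruppen, Math. Z. 45 (1939), 209--244.
\bibitem{W2} H. Wielandt, Vertauschbare nachinvariante Untergruppen, Abh. Math. Sem. Univ. Hamburg 21 (1957), 55--62.
\end{thebibliography}

\end{document}
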